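\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lang}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Normality with almost minimal complexity]{Normality in one base with almost minimal complexity in another}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complexity $p(n)$ of a real number in base~$b$ is the number of distinct blocks of $n$ digits in its expansion. By a theorem of Morse and Hedlund~(1938), every irrational number satisfies $p(n)\geq n+1$. How close to this bound can a number be if it is normal in other bases? Becher and Lew Deveali~(2026) constructed numbers that are normal in every odd base and have complexity $O(n)$ in base~$2$. Hochman~(2026) reached complexity $n+1$, but with normality replaced by the weaker requirement that every block occurs.

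We determine the optimal asymptotic growth, by showing that normality is compatible with $p(n)\sim n$. More precisely, for every base~$b$ and every $\theta>2/5$, there are uncountably many numbers with $p(n)\leq n+1+n^{\theta}$ in base~$b$ that are normal in every base not divisible by all the prime factors of~$b$. We also obtain complexity $n+o(n)$ for expansions whose recurrent blocks are exactly those of a Sturmian sequence.
\end{abstract}

\maketitle

\section{Introduction}

A real number~$\xi$ is \emph{normal} in base~$b$ if each word of length~$n$ over $\{0,\ldots,b-1\}$ occurs in its base-$b$ expansion with frequency $b^{-n}$. A coarser measure of the richness of this expansion is its \emph{complexity} $p(n,\xi,b)$, the number of words of length~$n$ that occur in it at all. A normal number has complexity $b^n$. Many familiar numbers lie at the other end of the scale:

\begin{itemize}
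\item Rational numbers have bounded complexity. Morse and Hedlund~\cite{MH} showed that all other numbers satisfy $p(n,\xi,b)\geq n+1$ for every~$n$.
\item The sequences that attain this bound for every~$n$ are called \emph{Sturmian}. The Fibonacci sequence is the best-known one.
\item Aperiodic sequences generated by finite automata, such as the Thue--Morse sequence, have complexity of order~$n$.
\end{itemize}

Cassels~\cite{Cassels} and Schmidt~\cite{Schmidt} discovered that normality depends on the base: a number may omit a digit in one base and be normal in all the multiplicatively independent ones. Their numbers still have exponential complexity. This leaves the question, studied by Becher and Lew Deveali~\cite{BLD}, of how small the complexity in one base can be for a number that is normal in others. Two recent theorems give upper bounds.

\begin{theorem}[Becher, Bugeaud and Lew Deveali~\cite{BBLD}]\label{thm:bbld}
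For every $b\geq 2$, there are uncountably many~$\xi$ that are normal in every base multiplicatively independent of~$b$ and satisfy $\log p(n,\xi,b)=O(n\log\log n/\log n)$.
\end{theorem}

\begin{theorem}[Becher and Lew Deveali~\cite{BLD}]\label{thm:bld}
There are uncountably many~$\xi$ that are normal in every odd base and satisfy $p(n,\xi,2)=O(n)$.
\end{theorem}

The Morse--Hedlund bound itself can be reached if one gives up on frequencies and only asks that all words occur in the other bases.

\begin{theorem}[Hochman~\cite{Hochman}]\label{thm:hochman}
For every $b\geq 2$, there are numbers~$\xi$ such that $p(n,\xi,b)=n+1$ and $p(n,\xi,r)=r^n$ for all~$n$ and all~$r$ multiplicatively independent of~$b$.
\end{theorem}

These results do not tell us whether normality forces the ratio $p(n,\xi,b)/n$ away from~$1$. We prove that it does not. Call a base $r\geq 2$ \emph{admissible} (for~$b$) if some prime factor of~$b$ does not divide~$r$. For $b=2$, these are the odd bases of Theorem~\ref{thm:bld}.

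\begin{theorem}\label{thm:main}
Let $b\geq 2$ and $\theta>2/5$. There are uncountably many~$\xi$ with the following properties.
\begin{itemize}
\item[(i)] For all $n\geq 1$, we have $n+1\leq p(n,\xi,b)\leq n+1+n^{\theta}$.
\item[(ii)] The number $\xi$ is normal in base~$r$ if and only if $r$ is admissible.
\item[(iii)] Only $O(\log\log n)$ of the first $n$ digits of~$\xi$ in base~$b$ are nonzero.
\end{itemize}
\end{theorem}

The least possible complexity of a number that is normal in all admissible bases is therefore $(1+o(1))n$. This does not depend on the digits being mostly zero, as our second theorem shows. We write $\Lang_\alpha$ for the set of subwords of the Sturmian sequences of slope~$\alpha$, that is, those in which the letter~$1$ has frequency~$\alpha$.

\begin{theorem}\label{thm:sturmian}
Let $b\geq 2$. Let $\alpha\in(0,1)$ be an irrational number whose partial quotients tend to infinity and whose convergents have denominators $q_j$ with $\log q_{j+1}\sim\log q_j$. There are a function $R(n)=o(n)$ and uncountably many~$\xi$ with the following properties.
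\begin{itemize}
\item[(i)] Every word of $\Lang_\alpha$ occurs infinitely often in the base-$b$ expansion of~$\xi$, and every subword of length~$n$ starting at a position $\geq R(n)$ belongs to $\Lang_\alpha$. In particular, $p(n,\xi,b)=n+o(n)$.
\item[(ii)] The number $\xi$ is normal in every admissible base.
\end{itemize}
\end{theorem}

One may take, for example, $\alpha=\tanh(1/2)=[0;2,6,10,14,\ldots]$. We stress two limits of these results. We do not reach the exact value $n+1$, and, unlike Theorems~\ref{thm:bbld} and~\ref{thm:hochman}, we obtain nothing positive for independent bases that are not admissible, such as $r=6$ for $b=2$.

The normality proofs in~\cite{BLD,BBLD} place independent random digits on a fixed sparse set and estimate the resulting infinite product, following Cassels and Schmidt. They need at least a constant times $\log n$ free digits among the first~$n$. We instead randomize the \emph{positions} of a few widely separated marks, which creates very few new subwords. To prove normality, we freeze the tail of the expansion and show that different prefixes give almost orthogonal Weyl sums. This use of orthogonality is due to Host~\cite{Host}. For $N$ terms of a Weyl sum, periodicity alone lets one vary a prefix of length about $\log N$. We extend this length to almost $(\log N)^{3/2}$ by Korobov's method for exponential sums~\cite{Korobov}, which is the subject of the next section.

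\subsection*{Notation and terminology}

The base $b\geq2$ is fixed throughout. The letters of a finite or infinite word~$X$ over $\{0,1\}$ are $X(0),X(1),\ldots$, its length is $|X|$, and we set
\[
\xi(X)=\sum_{i}X(i)\,b^{-i-1}.
\]
Subwords always consist of consecutive letters. Our infinite sequences will contain infinitely many zeros, so that $X$ is the base-$b$ expansion of $\xi(X)$.

We write $e(x)=\exp(2\pi \mathrm{i}x)$, $\|x\|$ for the distance from $x$ to the nearest integer, and $\nu_p$ for the $p$-adic valuation. By Weyl's criterion (see~\cite{Bugeaud}), $\xi$ is normal in base~$r$ if and only if, for every integer $h\neq0$, the average
\[
S_N(\xi)=S_N(\xi;r,h)=\frac1N\sum_{0\leq i<N}e(hr^i\xi)
\]
tends to~$0$. Implicit constants may depend on $b$, $r$, $h$ and the other fixed parameters, but never on~$N$.

\section{Exponential sums modulo high powers}

In this section we show that Weyl sums are small at rationals $u/b^m$, even when the number of terms is much smaller than the denominator.

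\begin{theorem}\label{thm:expsum}
Let $r$ be admissible, $h\neq0$ an integer and $0<\delta<1/2$. There are $m_0$ and $N_0$ such that
\[
|S_N(u/b^m)|\leq\exp\bigl(-(\log N)^{\delta}\bigr)
\]
whenever $N\geq N_0$, $m_0\leq m\leq(\log N)^{3/2-\delta}$, and $u$ is an integer coprime to~$b$.
\end{theorem}

Estimates of this strength for prime power moduli are due to Korobov~\cite{Korobov}; see Vandehey~\cite{Vandehey} for composite moduli in a shorter range. We claim no novelty for the method, but we give a proof because we need an arbitrary~$b$, possibly sharing factors with~$r$.

The one deep ingredient is Vinogradov's mean value theorem. For $\lambda\in\mathbb{Z}^d$, let $J_{k,d}(P;\lambda)$ be the number of solutions of
\[
x_1^j+\cdots+x_k^j-y_1^j-\cdots-y_k^j=\lambda_j\qquad(1\leq j\leq d)
\]
in integers between $1$ and~$P$, and let $J_{k,d}(P)=J_{k,d}(P;0)$. The following is the case $\tau=6d$ of~\cite[Chapter~VI, Theorem~1]{Karatsuba}.

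\begin{theorem}[Vinogradov's mean value theorem]\label{thm:vmvt}
There is an absolute constant~$C$ such that, for all integers $d\geq2$, $P\geq1$ and for $k=6d^2$,
\[
J_{k,d}(P)\leq\exp(Cd^3\log d)\,P^{\,2k-d(d+1)/2+d^2/400}.
\]
\end{theorem}

We use it through a standard bilinear inequality.

\begin{lemma}\label{lem:bilinear}
Let $k,d,P$ be positive integers and $\alpha_0,\ldots,\alpha_d$ real numbers. Set
\[
U=\sum_{x,y=1}^{P}e\Bigl(\sum_{j=0}^d\alpha_jx^jy^j\Bigr),\qquad
A_j=\sum_{|\mu|<kP^j}\Bigl|\sum_{|\lambda|<kP^j}e(\alpha_j\lambda\mu)\Bigr|,\qquad Y_j=2kP^j.
\]
\begin{itemize}
\item[(i)] We have $|U|^{4k^2}\leq P^{8k^2-4k}\,J_{k,d}(P)^2\,A_1\cdots A_d$.
\item[(ii)] We have $A_j\leq Y_j^2$. If $\alpha_j$ is rational with reduced denominator~$q$, then
\[
A_j\leq Y_j^2\,(1+\log q)\Bigl(\frac1q+\frac2{Y_j}+\frac q{Y_j^2}\Bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$. Write $J(\lambda)=J_{k,d}(P;\lambda)$ and $J=J(0)$. The function $J(\lambda)$ is supported on the box $\Lambda=\{\lambda:|\lambda_j|<kP^j\text{ for all }j\}$, has sum $P^{2k}$, and is at most~$J$ by the Cauchy--Schwarz inequality. Let $f(\lambda)=\sum_{x=1}^Pe(\sum_{j\geq1}\alpha_j\lambda_jx^j)$. H\"older's inequality in~$x$ gives
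\[
|U|^{2k}\leq P^{2k-1}\sum_{x=1}^P\Bigl|\sum_{y=1}^Pe\Bigl(\sum_{j\geq1}\alpha_jx^jy^j\Bigr)\Bigr|^{2k}
\leq P^{2k-1}\sum_{\lambda\in\Lambda}J(\lambda)|f(\lambda)|.
\]
A second application, this time in~$\lambda$, gives
\[
\Bigl(\sum_{\lambda\in\Lambda}J(\lambda)|f(\lambda)|\Bigr)^{2k}\leq P^{2k(2k-1)}\,J\sum_{\lambda\in\Lambda}|f(\lambda)|^{2k}.
\]
Finally,
\[
\sum_{\lambda\in\Lambda}|f(\lambda)|^{2k}=\sum_{\mu\in\Lambda}J(\mu)\sum_{\lambda\in\Lambda}e\Bigl(\sum_{j\geq1}\alpha_j\lambda_j\mu_j\Bigr)\leq J\,A_1\cdots A_d.
\]
These three inequalities together prove~$(i)$.

$(ii)$. The first bound is trivial. For the second, the inner sum in $A_j$ has modulus at most $\min(Y_j,1/(2\|\alpha_j\mu\|))$. Summing this over $q$ consecutive values of~$\mu$ gives at most $Y_j+q(1+\log q)$, and the range of~$\mu$ is covered by at most $Y_j/q+1$ such blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expsum}]
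We first remove the primes shared by $b$ and~$r$. Let $g$ be the largest divisor of~$b$ coprime to~$r$. Since $r$ is admissible, $g\geq2$. Every prime factor of $b/g$ divides~$r$, so $v=hur^{bm}/(b/g)^m$ is an integer, and $\nu_p(v)=\nu_p(h)$ for every prime $p\mid g$. Shifting the summation index by $bm$, we see that $NS_N(u/b^m)$ differs by $O((\log N)^2)$ from
\[
\Sigma=\sum_{0\leq i<N}e(vr^i/g^m).
\]

Let $\tau$ be the order of $r$ modulo $g^2$, and for $t\geq0$ let $z_t=r^{\tau g^t}-1$. For a prime $p\mid g$ we have $p^2\mid z_0$, so the lifting-the-exponent lemma gives $\nu_p(z_t)=\nu_p(z_0)+t\nu_p(g)$, including when $p=2$. Hence there is a constant~$c$ such that
\begin{equation}\label{eq:lte}
t\,\nu_p(g)\leq\nu_p(z_t)\leq(t+c)\,\nu_p(g)\qquad\text{for all $t\geq0$ and all primes }p\mid g.
\end{equation}

\emph{Case 1: $g^m\leq N^{1/4}$.} Let $t=\lceil m/2\rceil$ and $T=\tau g^t$. By~\eqref{eq:lte}, $g^m$ divides $z_t^2$, so that $r^{i+Tx}\equiv r^i(1+xz_t)\pmod{g^m}$ for all $i,x\geq0$. If $m_0$ is large enough, \eqref{eq:lte} also shows that $g^m$ does not divide $vr^iz_t$. Thus, for every~$i$,
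\[
\sum_{0\leq x<g^m}e(vr^{i+Tx}/g^m)=0.
\]
Any $Tg^m$ consecutive terms of~$\Sigma$ therefore add up to~$0$, and $|\Sigma|\leq Tg^m\leq\tau N^{1/2}$. This is more than we need.

\emph{Case 2: $g^m>N^{1/4}$.} Let
\[
t=\Bigl\lfloor\frac{\log_gN}{400}\Bigr\rfloor,\qquad P=g^t,\qquad z=z_t,\qquad d=\lceil m/t\rceil,\qquad k=6d^2.
\]
Then $\log P\asymp\log N$ and $100\leq d=O((\log N)^{1/2-\delta})$. In particular, $d\log d=o(\log P)$. From now on $N$ is assumed large enough, independently of $m$ and~$u$.

We shift the summation index by $\tau Pxy$ and average over $1\leq x,y\leq P$. This gives
\begin{equation}\label{eq:shift}
|\Sigma|\leq\frac1{P^2}\sum_{0\leq i<N}|U_i|+2\tau P^3,\qquad\text{where}\quad U_i=\sum_{x,y=1}^Pe\bigl(vr^i(1+z)^{xy}/g^m\bigr).
\end{equation}
Fix~$i$. Since $g^m$ divides $z^l$ for $l\geq d$, we may truncate the binomial expansion of $(1+z)^{xy}$ after the term in~$z^d$. Write $l!\binom wl=\sum_{j\leq l}\sigma(l,j)w^j$, where the $\sigma(l,j)$ are integers and $\sigma(l,l)=1$. Then $U_i$ is the sum~$U$ of Lemma~\ref{lem:bilinear} for the coefficients
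\begin{equation}\label{eq:alpha}
\alpha_j=\frac{vr^i}{g^m}\sum_{l=j}^d\sigma(l,j)\frac{z^l}{l!}.
\end{equation}

Consider an index $j$ with $d/2\leq j\leq2d/3$, and let $q$ be the reduced denominator of~$\alpha_j$. We bound $q$ from both sides. We have $tj<m$, and $d!\,g^{m-tj}\alpha_j$ is an integer by~\eqref{eq:lte}. Hence
\[
q\leq d!\,P^{d-j}\leq P^{0.6d}.
\]
Next, for a prime $p\mid g$ and $j<l\leq d$,
\[
\nu_p(z^{l-j})\geq t(l-j)>(l-j)\log_2d\geq\nu_p(l!/j!).
\]
The term $l=j$ of~\eqref{eq:alpha} thus has strictly smaller valuation than all the others, and
\[
\nu_p(\alpha_j)=\nu_p(h)+j\nu_p(z)-\nu_p(j!)-m\nu_p(g)\leq\nu_p(h)-\bigl(m-(t+c)j\bigr)\nu_p(g).
\]
Taking the product over the primes $p\mid g$, and using $m>(d-1)t$ and $d\geq100$, we obtain
\[
q\geq\frac{g^{m-(t+c)j}}{|h|}\geq\frac{P^{d/3-1}}{|h|\,g^{cd}}\geq P^{0.3d}.
\]
As $Y_j\geq P^{d/2}$, Lemma~\ref{lem:bilinear}$(ii)$ now gives $A_j\leq Y_j^2P^{-d/4}$.

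There are at least $d/6-1\geq d/7$ such indices~$j$. With the trivial bound for the remaining ones,
\[
A_1\cdots A_d\leq(2k)^{2d}P^{d(d+1)-d^2/28}.
\]
Lemma~\ref{lem:bilinear}$(i)$ and Theorem~\ref{thm:vmvt} then yield
\[
|U_i|^{4k^2}\leq\exp\bigl(O(d^3\log d)\bigr)\,P^{8k^2+d^2/200-d^2/28}\leq P^{8k^2-d^2/40},
\]
where the last step uses $d\log d=o(\log P)$. Since $4k^2=144d^4$, there is a constant $c'>0$ such that
\[
\frac{|U_i|}{P^2}\leq\exp\Bigl(-\frac{\log P}{5760\,d^2}\Bigr)\leq\exp\bigl(-c'(\log N)^{2\delta}\bigr).
\]
Inserting this in~\eqref{eq:shift}, where $P^3\leq N^{1/100}$, proves the theorem.
\end{proof}

\section{A normality criterion for random sequences}

We now show that a very small amount of randomness in base~$b$ guarantees normality in the admissible bases. Only the number of available choices matters, and not what they look like.

\begin{definition}
A \emph{random block sequence} is a concatenation $X=B_1B_2B_3\ldots$ of independent random words, where $B_j$ is uniformly distributed on a nonempty set $\B_j\subseteq\{0,1\}^{\ell_j}$ and $\ell_j\geq1$. We let $L_j=\ell_1+\cdots+\ell_j$ be the length of $B_1\ldots B_j$ and $K_j=\#\B_1\cdots\#\B_j$ the number of its possible values.
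\end{definition}

\begin{theorem}\label{thm:criterion}
Let $X$ be a random block sequence such that
\[
\liminf_{j\to\infty}\frac{\log K_j}{\log L_{j+1}}>\frac23.
\]
Then, almost surely, $\xi(X)$ is normal in every admissible base.
\end{theorem}

The proof rests on the following quantitative form of Host's orthogonality argument~\cite{Host}. Note that the number~$y$, which will play the role of the tail, is arbitrary.

\begin{lemma}\label{lem:orth}
Let $r,h,\delta,m_0,N_0$ be as in Theorem~\ref{thm:expsum}. Let $N\geq N_0$, let $L\leq(\log N)^{3/2-\delta}$, and let $\W$ be a nonempty subset of $\{0,1\}^L$. For every real~$y$,
\[
\frac1{\#\W}\sum_{w\in\W}|S_N(\xi(w)+y)|^2\leq\frac{2^{m_0}}{\#\W}+\exp\bigl(-(\log N)^\delta\bigr).
\]
\end{lemma}

\begin{proof}
Let $V$ be the matrix with entries $V_{w,i}=N^{-1/2}e(hr^i\xi(w))$ for $w\in\W$ and $0\leq i<N$. Let $a$ be the unit vector with entries $a_i=N^{-1/2}e(hr^iy)$. Then $(Va)_w=S_N(\xi(w)+y)$. The sum over~$w$ in the statement is therefore at most the largest eigenvalue of the Hermitian matrix $G=VV^*$, and hence at most $\max_w\sum_{w'}|G_{w,w'}|$. The entries of this matrix are
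\[
G_{w,w'}=S_N(\xi(w)-\xi(w')).
\]

Fix~$w$. If $w'\neq w$, and $m-1$ is the last position where the two words differ, then $\xi(w)-\xi(w')=u/b^m$ with $u\equiv\pm1\pmod b$. If $m\geq m_0$, Theorem~\ref{thm:expsum} gives $|G_{w,w'}|\leq\exp(-(\log N)^\delta)$. All the other words~$w'$, including $w$ itself, agree with~$w$ from position $m_0$ on. There are at most $2^{m_0}$ of them, and for these we use $|G_{w,w'}|\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Choose $0<\delta<1/2$ such that $K_j\geq L_{j+1}^{2/3+\delta}$ for all large~$j$. Fix an admissible~$r$ and an integer $h\neq0$. For $N$ large, let $j$ be the largest index with $L_j\leq(\log N)^{3/2-\delta}$. Then
\[
K_j\geq(\log N)^{(3/2-\delta)(2/3+\delta)}\geq(\log N)^{1+\delta/3}.
\]
Condition on the blocks $B_{j+1},B_{j+2},\ldots$. We then have $\xi(X)=\xi(B_1\ldots B_j)+y$, where $y$ is fixed and $B_1\ldots B_j$ is uniformly distributed on a set of $K_j$ words of length~$L_j$. By Lemma~\ref{lem:orth},
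\[
\E\,|S_N(\xi(X))|^2=O\bigl((\log N)^{-1-\delta/3}\bigr).
\]

We conclude in the manner of Davenport, Erd\H{o}s and LeVeque~\cite{DEL}. Fix a rational $\eta>0$ and let $N_s=\lceil(1+\eta)^s\rceil$. The series $\sum_s\E|S_{N_s}(\xi(X))|^2$ converges, so $S_{N_s}(\xi(X))\to0$ almost surely. For $N_s\leq N<N_{s+1}$ we have $|S_N|\leq|S_{N_s}|+(N_{s+1}-N_s)/N_s$. Thus $\limsup_N|S_N(\xi(X))|\leq\eta$ almost surely. It remains to intersect these events over the countably many triples $(r,h,\eta)$.
\end{proof}

The hypothesis of Theorem~\ref{thm:criterion} forces $K_j\to\infty$, so the distribution of $X$ has no atoms. The conclusion therefore holds for uncountably many values of $\xi(X)$.

\section{Normal numbers of complexity $n+o(n)$}

It remains to find random block sequences with enough choices and few subwords. Both of our constructions start from a language with $n+1$ words of each length~$n$. The random choices do take the sequence out of this language, but a window of length~$n$ can notice this only if it starts within the first $o(n)$ positions.

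\subsection{First construction: isolated digits}

Here the language is that of the words containing at most one letter~$1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\theta<1$. Since $\theta>2/5$, we can choose $\gamma$ with $1/\theta<\gamma<5/2$. Let $M_0=0$ and $M_j=\lceil\exp(A\gamma^j)\rceil$ for $j\geq1$. As $\gamma\theta>1$, we can take the constant $A$ so large that
\begin{equation}\label{eq:growth}
2M_j\leq(M_{j+1}/2)^\theta\qquad\text{for all }j\geq1.
\end{equation}
In particular, $M_{j+1}\geq4M_j$. Draw independent integers $n_1,n_2,\ldots$, with $n_j$ uniformly distributed in $[M_j,2M_j)$. Let $X$ have the letter~$1$ at the positions~$n_j$ and the letter~$0$ elsewhere. Property~$(iii)$ is clear.

$(i)$. The lower bound holds because $X$ is not ultimately periodic. For the upper bound, there are $n+1$ words of length~$n$ with at most one letter~$1$. An occurrence of any other word of length~$n$ covers both $n_j$ and $n_{j+1}$ for some~$j$, and then
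\[
n>n_{j+1}-n_j>M_{j+1}-2M_j\geq M_{j+1}/2.
\]
By~\eqref{eq:growth}, this occurrence starts at a position at most $n_j\leq2M_j-1\leq n^\theta-1$. There are at most $n^\theta$ such positions, hence at most $n^\theta$ such words.

$(ii)$. The sequence $X$ is a random block sequence whose $j$-th block occupies the positions in $[2M_{j-1},2M_j)$. We have $L_j=2M_j$ and $K_j=M_1\cdots M_j$, so
\[
\lim_{j\to\infty}\frac{\log K_j}{\log L_{j+1}}=\sum_{l\geq1}\gamma^{-l}=\frac1{\gamma-1}>\frac23.
\]
By Theorem~\ref{thm:criterion}, $\xi(X)$ is almost surely normal in every admissible base.

Suppose now that $r$ is not admissible, so that $b$ divides $r^b$. Write $\xi(X)=\sum_{l\leq j}b^{-n_l-1}+\varepsilon_j$, where $0<\varepsilon_j\leq b^{-n_{j+1}}$, and let $H_j=\lfloor n_{j+1}/(2\log_br)\rfloor$. For $b(n_j+1)\leq i<H_j$, the fractional part of $r^i\xi(X)$ equals $r^i\varepsilon_j$, which is at most $b^{-n_{j+1}/2}$. Since $n_j=o(H_j)$, we get $S_{H_j}(\xi(X);r,1)\to1$. Hence $\xi(X)$ is not normal in base~$r$.
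\end{proof}

\subsection{Second construction: rotated standard words}

We now start from the language $\Lang_\alpha$. Write $\alpha=[0;1+a_1,a_2,a_3,\ldots]$ and define words $s_j$ by
\[
s_{-1}=1,\qquad s_0=0,\qquad s_j=s_{j-2}\,s_{j-1}^{a_j}\quad(j\geq1).
\]
These are the mirror images of the standard words of slope~$\alpha$. Since $\Lang_\alpha$ is closed under mirror image, the following classical facts apply to them.

\begin{lemma}[{\cite[Chapter~2]{Lothaire}}]\label{lem:standard}
The language $\Lang_\alpha$ has $n+1$ words of length~$n$, and is closed under taking subwords. Each $s_j$ belongs to $\Lang_\alpha$, and each word of $\Lang_\alpha$ is a subword of $s_j$ for all large~$j$. For $j\geq0$, the word $s_j$ has length~$q_j$ and is primitive, that is, its $q_j$ cyclic rotations are distinct.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sturmian}]
Choose $j_0\geq2$ such that $a_j\geq81$ for $j\geq j_0$. For these~$j$, let $C_j=\lceil a_j^{3/4}\rceil$, which is at most $a_j/2$. Draw independent integers $c_j$, with $c_j$ uniformly distributed in $[0,C_j)$, and set
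\[
F_j=s_{j-1}^{c_j}\,s_{j-2},\qquad G_j=s_{j-1}^{a_j-c_j},\qquad B_j=F_jG_j,\qquad X=B_{j_0}B_{j_0+1}B_{j_0+2}\ldots
\]
Thus $B_j$ is the word $s_j$ rotated by $c_jq_{j-1}$ letters.

$(ii)$. By primitivity, the $C_j$ values of $c_j$ give distinct words~$B_j$. So $X$ is a random block sequence, with blocks numbered from~$j_0$, and
\[
q_j\leq L_j=q_{j_0}+\cdots+q_j\leq2q_j,\qquad K_j\geq(a_{j_0}\cdots a_j)^{3/4}.
\]
Since $a_jq_{j-1}\leq q_j\leq(a_j+1)q_{j-1}$ and $a_j\to\infty$, we have $\log(a_{j_0}\cdots a_j)\sim\log q_j$. By hypothesis, $\log L_{j+1}\sim\log q_j$ as well. Hence $\liminf_j\log K_j/\log L_{j+1}\geq3/4$, and Theorem~\ref{thm:criterion} applies.

$(i)$. The word $G_{j+1}$ contains $s_j$, so every word of $\Lang_\alpha$ occurs infinitely often in~$X$. For the other assertion, we first claim that
\begin{equation}\label{eq:legal}
G_jF_{j+1}G_{j+1}\in\Lang_\alpha\qquad\text{for all }j\geq j_0.
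\end{equation}
Indeed, $G_j$ is a suffix of $s_j$, so this word is a subword of
\[
s_j^{c_{j+1}+1}\,s_{j-1}\,s_j^{a_{j+1}}=s_j^{c_{j+1}+1}\,s_{j+1}.
\]
As $c_{j+1}+1\leq a_{j+1}$, the latter is a suffix of $s_{j+1}s_{j+1}$, which in turn is a suffix of $s_{j+2}$. This proves the claim.

Let $D_j$ be the position in~$X$ at which $G_j$ starts. We have
\[
|G_j|\geq\frac{a_jq_{j-1}}2\geq\frac{q_j}3\qquad\text{and}\qquad D_j\leq2q_{j-1}+|F_j|\leq(C_j+2)\,q_{j-1}\leq\frac{C_j+2}{a_j}\,q_j.
\]
Given~$n$, let $j=j(n)$ be the least index $j\geq j_0$ with $q_{j+1}\geq3n$, and set $R(n)=(C_j+2)q_{j-1}$. Consider a subword of length~$n$ starting at a position $\geq R(n)$. This position lies in $[D_i,D_{i+1})$ for some $i\geq j$, and $n\leq q_{i+1}/3\leq|G_{i+1}|$. The subword is therefore contained in $G_iF_{i+1}G_{i+1}$, and belongs to $\Lang_\alpha$ by~\eqref{eq:legal}. In particular, $p(n,\xi(X),b)\leq n+1+R(n)$.

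Finally, for large~$n$ we have $j>j_0$, hence $q_j<3n$, and so
\[
R(n)\leq3n\,\frac{C_j+2}{a_j}=o(n).\qedhere
\]
\end{proof}

In this construction $K_j\leq L_j$. The elementary Case~1 of Theorem~\ref{thm:expsum} would only give the criterion with $1$ in place of $2/3$, so Case~2 is needed here. In the first construction, Case~1 alone would give every exponent $\theta>1/2$.

\section{Conclusion}

We have shown that a number can be normal in all admissible bases while its complexity in base~$b$ is asymptotic to the Morse--Hedlund lower bound. This replaces the bound $O(n)$ of Becher and Lew Deveali~\cite{BLD} by the optimal $(1+o(1))n$, with a power saving in the error term.

The size of this error term remains open. Our exponent $2/5$ comes from the range $m\leq(\log N)^{3/2-\delta}$ in Theorem~\ref{thm:expsum}, and any larger exponent in that range would lower it. Can one achieve $p(n,\xi,b)\leq n+f(n)$ for every positive function~$f\geq1$ tending to infinity? Is there a Sturmian number in base~$2$ that is normal in base~$3$? Our method does not answer the last question, because it varies a prefix independently of the tail, and a Sturmian sequence has at most two Sturmian extensions of a given length to the left.

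A second question concerns the independent bases that are not admissible. Changing finitely many digits in base~$2$ has no effect on normality in base~$6$, so a different source of randomness would be required. Is there a number of complexity $n+o(n)$ in base~$2$ that is normal in base~$6$?

\end{document}
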